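\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Rea}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Locally tree-like expanders are rigidity expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional algebraic connectivity $a_d(G)$ measures how stiff a graph $G$ can be made by placing its vertices in $\Rea^d$. It never exceeds the Laplacian spectral gap $a(G)$. We prove that the two parameters agree up to a constant factor for all bounded-degree graphs of minimum degree at least $2d+1$ that are tree-like up to a radius of order $\log(2+1/a(G))$. In particular, for every $k\ge 2d+1$, random $k$-regular graphs and all $k$-regular expanders of large girth are $d$-rigidity expanders. At these degrees, Lew, Nevo, Peled and Raz had shown by a special construction that rigidity expanders exist. For random $k$-regular graphs and $d\ge3$, even the positivity of $a_d$ was known only for $k\ge 501d$. The proof rests on a new local criterion for rigidity expansion, which we also apply to strong spectral expanders of arbitrary girth.
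\end{abstract}

\section{Introduction}

A basic fact about expander graphs is that they are abundant: for every $k\ge3$, almost every $k$-regular graph is an expander. In this paper we establish the corresponding fact for the higher-dimensional notion of expansion that comes from rigidity theory. We do so by showing that on locally tree-like graphs of degree above $2d$, the $d$-dimensional notion is equivalent to the classical one.

Let $G=(V,E)$ be a finite graph and $p:V\to\Rea^d$ a map whose image affinely spans $\Rea^d$. Let $d_{uv}$ be the unit vector in the direction of $p(u)-p(v)$, with $d_{uv}=0$ if $p(u)=p(v)$. The \emph{stiffness matrix} $L(G,p)$ of the framework $(G,p)$ is the symmetric matrix given by
\[
x^TL(G,p)x=\sum_{uv\in E}\ip{x(u)-x(v)}{d_{uv}}^2,\qquad x\in(\Rea^d)^V.
\]
The isometries of $\Rea^d$ account for $\binom{d+1}2$ zero eigenvalues. Jord\'an and Tanigawa \cite{JT} defined the \emph{$d$-dimensional algebraic connectivity} by optimizing the next one:
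\[
a_d(G)=\sup_p\ \lambda_{\binom{d+1}{2}+1}(L(G,p)),
\]
where the eigenvalues are listed in increasing order. Thus $a_1(G)=a(G)$ is the spectral gap of the Laplacian $L(G)$, and $a_d(G)>0$ exactly when $G$ is generically rigid in $\Rea^d$, or \emph{$d$-rigid} (see \cite{AR}). Graphs of growing size on which $a_d$ is bounded away from zero form a family of \emph{$d$-rigidity expanders}.

Lew, Nevo, Peled and Raz \cite{LNPR} proved that $k$-regular $d$-rigidity expanders exist for all $k\ge2d+1$. For $k<2d$, large $k$-regular graphs have too few edges to be $d$-rigid. The graphs in \cite{LNPR} are built around a partition of the vertices into $d$ dominating sets. For large $d$, a typical $k$-regular graph has no such partition unless $k=\Omega(d\log d)$, since its dominating sets have density $\Omega(\log k/k)$ \cite{AW}.

Much less is known about the uniformly random $k$-regular graph $G_{n,k}$ on $n$ vertices, even qualitatively. Krivelevich, Lew and Michaeli \cite{KLM1} conjectured that it is $d$-rigid with high probability when $d\ge2$ and $k\ge 2d$. The case $d=2$ is due to Jackson, Servatius and Servatius \cite{JSS}. For $d\ge 3$, rigidity was proved for $k\ge Cd\log d$ in \cite{KLM1} and for $k\ge501d$ in \cite{KLM2}. Peled \cite{Peled} showed that for $k\ge2d$ the rigidity matrix has rank $dn-o(n)$, and asked whether $G_{n,k}$ is $d$-rigid for $k>2d$.

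Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\Delta\ge2d+1$ there are $c,C>0$ with the following property. Let $G$ be a connected graph with all degrees between $2d+1$ and $\Delta$, in which every ball of radius $C\log(2+1/a(G))$ contains at most one cycle. Then
\[
c\cdot a(G)\le a_d(G)\le a(G).
\]
\end{theorem}

The upper bound holds for all graphs and was proved in \cite{LNPR,PMGA}. The lower bound is new. The logarithmic radius is optimal up to the value of $C$ (see Section \ref{sec:concluding}).

\begin{corollary}\label{cor:random}
Let $d\ge2$ and $k\ge2d+1$.
\begin{enumerate}
\item There is $c=c(d,k)>0$ such that $a_d(G_{n,k})\ge c$ with probability tending to $1$ as $n\to\infty$ with $kn$ even.
\item Every family of $k$-regular expanders whose girth tends to infinity is, after omitting finitely many members, a family of $d$-rigidity expanders.
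\end{enumerate}
\end{corollary}

The first item answers Peled's question, with a uniform spectral gap in place of rigidity. The second applies, for example, to the $(q+1)$-regular Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}, in every dimension $d\le q/2$. We make no claim about the borderline degree $k=2d$.

If the degree is a large multiple of $d$ and the expansion is strong, then no assumption on cycles is needed.

\begin{theorem}\label{thm:strong}
There are absolute constants $C_0,\varepsilon>0$ such that for all $d\ge2$ and $k\ge C_0d$ there are $c,n_0>0$ with the following property. Every $k$-regular graph $G$ on at least $n_0$ vertices with $a(G)\ge(1-\varepsilon)k$ satisfies $a_d(G)\ge c$.
\end{theorem}

Krivelevich, Lew and Michaeli \cite{KLM3} recently proved $d$-rigidity under the two-sided version of this spectral hypothesis, with no restriction on the number of vertices. For fixed degree, Theorem \ref{thm:strong} upgrades rigidity to rigidity expansion, and it also covers bipartite graphs.

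Both theorems follow from a criterion that can be verified inside balls. For a multiset $F$ of pairs of vertices, let
\[
\En_F(x)=\sum_{uv\in F}b_{uv}(x)^2,\qquad\text{where}\quad b_{uv}(x)=\ip{x(u)-x(v)}{p(u)-p(v)},
\]
and write $\En_H=\En_{E(H)}$ for a graph $H$. We call $(H,p)$ \emph{$(M,\eta)$-pinned} if
\[
\|x(v)\|^2\le M\En_H(x)+\eta\|x\|^2\qquad\text{for all } v\in V(H)\text{ and }x\in(\Rea^d)^{V(H)}.
\]
Informally, every motion of very small energy is spread over many vertices.

A \emph{palette} is a finite subset $P$ of the closed unit ball of $\Rea^d$, of size at least $d+1$, in which every $d+1$ points are affinely independent. A map $p:V\to P$ is \emph{proper} if it is injective on the closed neighborhood $N[v]$ of every vertex $v$. A set $S$ of edges is \emph{$s$-separated} if every two of its edges are at distance greater than $s$. We write $G_S$ for the graph obtained from $G$ by deleting both endpoints of every edge of $S$.

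\begin{theorem}\label{thm:criterion}
For every $d\ge2$, palette $P$, integers $\Delta,s\ge3$ and $M>0$ there is $c>0$ such that the following holds. Let $G$ be a connected graph with all degrees between $d+2$ and $\Delta$, and let $p:V(G)\to P$ be proper. If $(G_S,p)$ is $(M,c\cdot a(G))$-pinned for every $s$-separated set $S$, including $S=\emptyset$, then $a_d(G)\ge c\cdot a(G)$.
\end{theorem}

The embedding that witnesses this bound is obtained from $p$ by straightening a sparse collection of short paths. A straight path acts as a bar between its ends, as in the classical proof that $1$-extensions preserve rigidity \cite{TW}. The paths have to resist all motions of small energy at once. We select them using the theorem of Marcus, Spielman and Srivastava \cite{MSS} that solved the Kadison--Singer problem.

To deduce Theorem \ref{thm:main}, we study a random proper map on the $(2d+1)$-regular tree. Peled \cite{Peled}, adapting the method of \cite{BLS}, used a recursion on the tree to show that regular trees of degree at least $2d$ with independent random positions have no square-summable flexes. We use a recursion of the same kind, but we need a quantitative conclusion at \emph{every} vertex of a finite graph. We obtain exponential growth of flexes from a fractional moment inequality, a device familiar from Anderson localization \cite{AM}, and then eliminate all atypical regions with the Lov\'asz Local Lemma.

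Section \ref{sec:prelim} collects notation and quoted results. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}. Section \ref{sec:tree} deals with the regular tree, and Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:random}. Theorem \ref{thm:strong} is proved in Section \ref{sec:strong}. Section \ref{sec:concluding} discusses the hypotheses and some open problems.

\section{Preliminaries}\label{sec:prelim}

All our maps $p$ take values in the unit ball, so that
\begin{equation}\label{eq:basic}
b_{uv}(x)^2\le4\ip{x(u)-x(v)}{d_{uv}}^2\le8\left(\|x(u)\|^2+\|x(v)\|^2\right).
\end{equation}
An \emph{infinitesimal isometry} is an affine map $\tau:\Rea^d\to\Rea^d$ with skew-symmetric linear part. The vectors $\tau\circ p$ are the \emph{trivial motions}, and every $b_{uv}$ vanishes on them. For $U\subseteq V$ put
\[
\delta_U(x)=\min_\tau\sum_{v\in U}\|x(v)-\tau(p(v))\|^2.
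\]
If $x$ is orthogonal to the trivial motions then $\delta_V(x)=\|x\|^2$. Hence \eqref{eq:basic} and the Courant--Fischer theorem give the following.

\begin{lemma}\label{lem:gap}
If $p(V)$ affinely spans $\Rea^d$ and $\delta_V\le A\,\En_G$, then $a_d(G)\ge1/(4A)$.
\end{lemma}

Given a palette $P$, we fix $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:gamma}
\sum_{i=1}^d\ip{z}{y_i-y_0}^2\ge\gamma\|z\|^2\qquad\text{for all distinct }y_0,\dots,y_d\in P\text{ and all }z\in\Rea^d.
\end{equation}
Taking $z$ orthogonal to all but one of the vectors $y_i-y_0$ shows that distinct points of $P$ have squared distance at least $\gamma$. Writing $y_i-y_0=(y_i-y)-(y_0-y)$ shows that
\begin{equation}\label{eq:gamma2}
\sum_{i=0}^d\ip{z}{y_i-y}^2\ge\frac{\gamma}{2d}\|z\|^2\qquad\text{for every }y\in\Rea^d.
\end{equation}

We write $A\preceq B$ if $B-A$ is positive semi-definite. We will use the following two results.

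\begin{theorem}[{\cite[Theorem 1.4]{MSS}}]\label{thm:MSS}
Let $\xi_1,\dots,\xi_m$ be independent, finitely supported random vectors in $\Rea^n$ with $\sum_i\Ex\,\xi_i\xi_i^T=I$ and $\Ex\|\xi_i\|^2\le\theta$ for all $i$. Then $\sum_i\xi_i\xi_i^T\preceq(1+\sqrt\theta)^2I$ with positive probability.
\end{theorem}

\begin{lemma}[Local Lemma, in the conditional form of \cite{ES}]\label{lem:LLL}
Let $A_1,\dots,A_m$ be events. Suppose that for each $i$ there is a set $N_i\ni i$ of at most $D$ indices such that $\Prob(A_i\mid\bigcap_{j\in J}\overline{A_j})\le q$ for all $J$ disjoint from $N_i$ for which this is defined. If $4qD\le1$, then with positive probability no $A_i$ occurs.
\end{lemma}

\section{A local criterion for rigidity expansion}\label{sec:criterion}

In this section we prove Theorem \ref{thm:criterion}. We begin with a selection lemma. Repeated halving by means of Theorem \ref{thm:MSS} appears in \cite{NOU}, and halving along prescribed pairs in the work of Bownik \cite[Section 5]{Bownik}. We include a proof of the variant that we need.

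\begin{lemma}\label{lem:select}
Let $\Gamma$ be a graph of maximum degree at most $D$ on a finite set $F$, and let $0<\theta\le1$. Let $B$ be a positive semi-definite quadratic form on $\Rea^n$, and let $(f_i)_{i\in F}$ be linear functionals with $\sum_{i\in F}f_i^2\le B$ and $f_i^2\le\theta B$ for all $i$. Then $\Gamma$ has an independent set $F'$ such that
\[
\sum_{i\in F'}f_i^2\ge4^{-D}\sum_{i\in F}f_i^2-6\sqrt\theta\,B.
\]
\end{lemma}
\begin{proof}
Factoring out the kernel of $B$ and changing coordinates, we may assume that $B(x)=\|x\|^2$ and $f_i(x)=\ip{w_i}{x}$ with $\|w_i\|^2\le\theta$. For $J\subseteq F$ let $W_J=\sum_{i\in J}w_iw_i^T\preceq I$.

Split the edges of $\Gamma$ into $2D$ matchings. We start with $J=F$ and process the matchings in turn. From each edge of the current matching that is contained in $J$, discard one endpoint, uniformly and independently. Let $X$ be the sum of $w_iw_i^T$ over the discarded indices, so that $\Ex X\preceq\frac12W_J$. Write $I-\Ex X$ as a sum of matrices $ww^T$ with deterministic vectors satisfying $\|w\|^2\le\theta$. By Theorem \ref{thm:MSS}, some outcome satisfies $X+I-\Ex X\preceq(1+3\sqrt\theta)I$. For this outcome the remaining set $J'$ satisfies
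\[
W_{J'}\succeq\tfrac12W_J-3\sqrt\theta\,I.
\]
After $2D$ rounds the remaining set is independent, and the errors add up to at most $6\sqrt\theta\,I$.
\end{proof}

It follows that bars added to a pinned framework can be thinned out at the cost of a constant factor.

\begin{lemma}\label{lem:thin}
For all $D,M>0$ there are $\eta_0,C>0$ such that the following holds. Let $(H,p)$ be $(M,\eta)$-pinned, let $F$ be a multiset of pairs of its vertices, and let $\Gamma$ be a graph on $F$ of maximum degree at most $D$. Suppose that $\delta_{V(H)}\le A(\En_H+\En_F)$ and $\eta A\le\eta_0$. Then $\Gamma$ has an independent set $F'$ such that
\[
\delta_{V(H)}\le CA(\En_H+\En_{F'}).
\]
\end{lemma}
\begin{proof}
Define $\theta$ by $6\sqrt\theta=4^{-D}/2$, and let $\eta_0=\theta/16$. Subtracting from $x$ the nearest trivial motion changes none of the values $b_{uv}(x)$, and makes $\|x\|^2=\delta_{V(H)}(x)$. Therefore, by \eqref{eq:basic}, every $e\in F$ satisfies
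\[
b_e^2\le16M\En_H+16\eta\,\delta_{V(H)}\le16M\En_H+\theta(\En_H+\En_F)=\theta B,
\]
where $B=\En_F+(1+16M/\theta)\En_H$. Lemma \ref{lem:select} provides an independent set $F'$ with $\En_{F'}\ge4^{-D}(\En_F-B/2)$. Equivalently,
\[
\En_F\le2\cdot4^D\En_{F'}+(1+16M/\theta)\En_H.\qedhere
\]
\end{proof}

For the rest of the section, $G=(V,E)$ and $p$ are as in Theorem \ref{thm:criterion}, and $C$ denotes constants that depend only on $d,P,\Delta,s,M$. For an edge $e=uv$ let
\[
U_e=N[u]\cup N[v]\qquad\text{and}\qquad W_e=U_e\setminus\{u,v\}.
\]
Let $K(U)$ be the set of all pairs in a set $U$. If $U$ is one of the sets $U_e$ or $W_e$, then
\begin{equation}\label{eq:clique}
C^{-1}\delta_U\le\En_{K(U)}\le C\delta_U.
\end{equation}
Indeed, $p(U)$ contains the vertices of a $d$-simplex. A simplex is infinitesimally rigid, and by \eqref{eq:gamma2} the bars to its vertices determine the velocity of any other point. So the two quadratic forms have the same kernel, and there are only finitely many configurations to consider.

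The next lemma is a discrete form of Korn's inequality. It is the only place in the proof where expansion is used.

\begin{lemma}\label{lem:korn}
We have $\displaystyle\delta_V\le\frac{C}{a(G)}\sum_{e\in E}\delta_{U_e}$.
\end{lemma}
\begin{proof}
Fix a Euclidean norm on the space of infinitesimal isometries. Since $p(N[v])$ contains $d+1$ points of $P$, we have $\|\tau\|^2\le C\sum_{w\in N[v]}\|\tau(p(w))\|^2$ for all $v$ and $\tau$.

Given $x$, let $\tau_v$ and $\tau_e$ attain the minima in $\delta_{N[v]}(x)$ and $\delta_{U_e}(x)$. If $v\in e$, then $\delta_{N[v]}(x)\le\delta_{U_e}(x)$, and hence $\|\tau_v-\tau_e\|^2\le C\delta_{U_e}(x)$. Let $\bar\tau$ be the average of the $\tau_v$. Applying the definition of $a(G)$ to each coordinate, we get
\[
a(G)\sum_{v\in V}\|\tau_v-\bar\tau\|^2\le\sum_{uv\in E}\|\tau_u-\tau_v\|^2\le C\sum_{e\in E}\delta_{U_e}(x).
\]
Finally, $\|x(v)-\bar\tau(p(v))\|^2\le2\delta_{N[v]}(x)+C\|\tau_v-\bar\tau\|^2$. Summing over $v$ and using $a(G)\le2\Delta$ completes the proof.
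\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Write $a=a(G)$. We apply Lemma \ref{lem:thin} twice, each time with $\eta=ca$, $A\le C/a$ and $D\le C$. The condition $\eta A\le\eta_0$ therefore holds if $c$ is small enough.

\emph{Choosing the edges.} Let $F$ be the disjoint union of the sets $K(U_e)$, $e\in E$, where each pair is labelled by its edge $e$. Join two members of $F$ in $\Gamma$ if their labels are equal or at distance at most $s$. By Lemma \ref{lem:korn} and \eqref{eq:clique}, $\delta_V\le(C/a)\En_F$. Apply Lemma \ref{lem:thin} to $(G,p)$, and let $S$ be the set of labels that occur in the resulting independent set. Then $S$ is $s$-separated, and by \eqref{eq:clique},
\begin{equation}\label{eq:step1}
\delta_V\le\frac Ca\Big(\En_G+\sum_{e\in S}\delta_{U_e}\Big).
\end{equation}

\emph{Choosing the bars.} Let $H=G_S$. The sets $U_e$, $e\in S$, are pairwise disjoint, so $W_e\subseteq V(H)$. Given $x\in(\Rea^d)^{V(H)}$, extend it to the endpoints of each $e\in S$ using the infinitesimal isometry that attains $\delta_{W_e}(x)$. For this extension, $\delta_{U_e}(x)=\delta_{W_e}(x)$. Every edge of $G$ outside $H$ lies in $K(U_e)$ for some $e\in S$, so $\En_G(x)\le\En_H(x)+C\sum_{e\in S}\delta_{W_e}(x)$. As $\delta_{V(H)}\le\delta_V$, we deduce from \eqref{eq:step1} and \eqref{eq:clique} that
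\[
\delta_{V(H)}\le\frac Ca\Big(\En_H+\sum_{e\in S}\En_{K(W_e)}\Big).
\]
Now apply Lemma \ref{lem:thin} to $(H,p)$, joining two pairs if they belong to the same set $K(W_e)$. We obtain a set $F'$, consisting of at most one pair from each $K(W_e)$, $e\in S$, such that
\begin{equation}\label{eq:step2}
\delta_{V(H)}\le\frac Ca\left(\En_H+\En_{F'}\right).
\end{equation}

\emph{Straightening the paths.} Let $ww'\in F'\cap K(W_e)$. There is a path $w=z_0,\dots,z_\ell=w'$ in $G$, with $\ell\in\{2,3\}$, whose internal vertices are endpoints of $e$. Move these internal vertices to
\[
p'(z_i)=p(w)+\tfrac i\ell\left(p(w')-p(w)\right),
\]
and let $p'=p$ on all vertices that are not moved. In particular, $p'=p$ on $V(H)$. We mark the quantities associated with $p'$ by a prime. Telescoping gives
\[
b_{ww'}(x)=\ell\sum_{i=1}^\ell b'_{z_{i-1}z_i}(x)\qquad\text{for all }x\in(\Rea^d)^V.
\]
The paths are edge-disjoint, so $\En_{F'}\le27\En'_G$. By \eqref{eq:step2}, $\delta_{V(H)}\le(C/a)\En'_G$.

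It remains to control the vertices outside $H$. Given $x$, subtract a trivial motion $\tau\circ p'$ so that $\sum_{w\in V(H)}\|x(w)\|^2=\delta_{V(H)}(x)$. A vertex $u\notin V(H)$ has $d+1$ neighbors $w_0,\dots,w_d$ in $H$, and they lie at distinct points of $P$. By \eqref{eq:gamma2},
\[
\frac\gamma{2d}\|x(u)\|^2\le\sum_{i=0}^d\ip{x(u)}{p'(u)-p(w_i)}^2\le\sum_{i=0}^d\left(2b'_{uw_i}(x)^2+8\|x(w_i)\|^2\right).
\]
Summing over $u$ yields $\delta'_V\le C(\En'_G+\delta_{V(H)})\le(C/a)\En'_G$. The theorem follows from Lemma \ref{lem:gap}.
\end{proof}

\section{Random frameworks on the regular tree}\label{sec:tree}

In this section and the next we fix $d\ge2$, $k=2d+1$, an integer $\Delta\ge k$ and a palette $P$ of size $N=\Delta^9$. All constants depend only on these data.

Let $T$ be a finite tree rooted at $v$, let $u\notin T$ be an additional neighbor of $v$, and let $p$ be proper on the tree $T+u$. The \emph{effective mass} of $T$ seen from $u$ is
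\[
m(T,u)=\min\Big\{\sum_{w\in T}\|x(w)\|^2:\ \En_T(x)=0,\ \ip{x(v)}{p(u)-p(v)}=1\Big\}.
\]
A suitable translation satisfies the constraints, so $0<m(T,u)<\infty$.

When a leaf is added to a tree of maximum degree at most $\Delta$, all proper maps to $P$ have the same positive number of proper extensions. Hence the restriction of a uniformly random proper map to a subtree is again uniform. These distributions define a random proper map $p$ on the infinite $k$-regular tree, whose law is invariant under automorphisms. Conditioned on the positions of $N[v]$, the $k$ branches at $v$ are independent, and the law of the branch through a neighbor $w$ depends only on $p(v)$ and $p(w)$.

For adjacent vertices $u,v$ of the infinite tree, let $m_r(u,v)=m(T,u)$, where $T$ consists of the vertices on the $v$-side of the edge $uv$ within distance $r$ of $v$. Clearly $m_{r+1}(u,v)\ge m_r(u,v)$. Our aim is the following estimate.

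\begin{proposition}\label{prop:tree}
For all sufficiently large $R$, we have $\Prob\left(m_R(u,v)<R^2\right)\le2^{-2^{\sqrt R}}$.
\end{proposition}

Fix $v$, and write $a_w=p(w)-p(v)$ for its neighbors $w$. If $x(v)=z$, the cheapest continuation of $x$ into the branch through $w$ costs $m_r(v,w)\ip{z}{a_w}^2$. Minimizing over $z$ subject to $\ip z{a_u}=1$ gives the recursion
\begin{equation}\label{eq:rec}
\frac1{m_{r+1}(u,v)}=a_u^T\Big(I+\sum_{w\sim v,\ w\ne u}m_r(v,w)\,a_wa_w^T\Big)^{-1}a_u.
\end{equation}
The inequality $k>2d$ enters through the following deterministic lemma.

\begin{lemma}\label{lem:fractional}
There are $t\in(0,1)$ and $\beta\in(0,1/2)$ such that the following holds. Let $y_0,\dots,y_k\in P$ be distinct and $m_1,\dots,m_k\ge0$. Put $a_i=y_i-y_0$, $Q=I+\sum_im_ia_ia_i^T$ and $s_i=a_i^TQ^{-1}a_i$. Then
\[
\sum_{i=1}^km_is_i^{1+t}\le\beta\sum_{i=1}^ks_i^t.
\]
\end{lemma}
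\begin{proof}
Let $\ell_i=m_is_i$, so that $\sum_i\ell_i=\operatorname{tr}(I-Q^{-1})\le d$. Let $Q_i=Q-m_ia_ia_i^T$ and $\tilde s_i=a_i^TQ_i^{-1}a_i$. By the Sherman--Morrison formula,
\begin{equation}\label{eq:SM}
s_i=\frac1{m_i+1/\tilde s_i},\qquad\text{and hence}\qquad1-\ell_i=\frac{s_i}{\tilde s_i}.
\end{equation}

Let $s^*=\max_js_j$. Fix $i$, and let $\mu$ be the $d$-th largest of the numbers $m_j$, $j\ne i$. By \eqref{eq:gamma}, $Q\succeq(1+\gamma\mu)I$, so $s^*\le4/(1+\gamma\mu)$. Let $z$ be a unit vector orthogonal to the vectors $a_j$ corresponding to the $d-1$ largest of these numbers. Then $z^TQ_iz\le1+4k\mu$, and $\ip z{a_i}^2\ge\gamma$ by \eqref{eq:gamma}. By the Cauchy--Schwarz inequality,
\[
\tilde s_i\ge\frac{\ip z{a_i}^2}{z^TQ_iz}\ge\frac\gamma{1+4k\mu}\ge\frac{\gamma^2}{16k}\,s^*.
\]
Thus $1-\ell_i\le C_1\rho_i$, where $\rho_i=s_i/s^*\in(0,1]$ and $C_1=16k/\gamma^2$.

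Let $Z=\sum_i\rho_i^t$, so that $1\le Z\le k$. Since $\rho(1-\rho^t)\le t\rho\log(1/\rho)\le t$ on $(0,1]$, we obtain
\begin{align*}
\sum_i\ell_i\rho_i^t&=\sum_i\ell_i-\sum_i(1-\rho_i^t)+\sum_i(1-\ell_i)(1-\rho_i^t)\\
&\le Z-(k-d)+kC_1t\le\Big(\frac dk+kC_1t\Big)Z.
\end{align*}
As $d/k<1/2$, we may choose $t>0$ so that $\beta=d/k+kC_1t<1/2$.
\end{proof}

\begin{lemma}\label{lem:decay}
The numbers $\varphi_r=\Ex\left[(m_r(u,v)+m_r(v,u))^{-t}\right]$ tend to zero exponentially in $r$.
\end{lemma}
\begin{proof}
Let $X=m_r(v,u)$, $Y=m_r(u,v)$ and $Y'=m_{r+1}(u,v)\ge Y$. Apply Lemma \ref{lem:fractional} at $v$, with the masses $m_r(v,w)$, $w\sim v$. By \eqref{eq:rec} and \eqref{eq:SM}, the number $s_i$ that corresponds to $u$ is $1/(X+Y')$. The $k$ neighbors of $v$ play symmetric roles, so taking expectations gives
\[
\Ex\left[X(X+Y')^{-1-t}\right]\le\beta\,\Ex\left[(X+Y')^{-t}\right]\le\beta\varphi_r.
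\]
On the other hand, an automorphism exchanges $u$ and $v$, and therefore
\[
\Ex\left[X(X+Y)^{-1-t}\right]=\varphi_r/2.
\]
For $\rho=(X+Y)/(X+Y')\in(0,1]$ we have $1-\rho^{1+t}\le\frac{1+t}t(1-\rho^t)$. Subtracting the first display from the second and using $X\le X+Y$, we find that
\begin{align*}
\Big(\frac12-\beta\Big)\varphi_r&\le\Ex\left[(X+Y)^{-t}(1-\rho^{1+t})\right]\\
&\le\frac{1+t}t\,\Ex\left[(X+Y)^{-t}-(X+Y')^{-t}\right]\le\frac{1+t}t(\varphi_r-\varphi_{r+1}).
\end{align*}
Hence $\varphi_{r+1}\le(1-\kappa)\varphi_r$ for a constant $\kappa>0$. Also $\varphi_0<\infty$, since $m_0\ge1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Let $h=\lceil\sqrt R\rceil$, $r=R-h-1$ and $K=(4/\gamma)^{h+1}R^2$. For distinct $y,y'\in P$ put
\[
q(y,y')=\Prob\left(m_r(v,w)<K\mid p(v)=y,\ p(w)=y'\right).
\]
If $m_r(v,w)<K$ for all $k$ neighbors $w$ of $v$, then $m_{r+1}(u,v)\le(1+4kK)/\gamma$ by \eqref{eq:rec}, and so $m_r(u,v)+m_r(v,u)\le CK$. By Markov's inequality, this has probability at most $(CK)^t\varphi_r$. Conditional independence of the branches now gives, for all distinct $y,y_1,\dots,y_k\in P$,
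\[
\prod_{i=1}^kq(y,y_i)\le N^{k+1}(CK)^t\varphi_r=:\zeta^k.
\]
Consequently, for each $y$ at most $k-1$ points $y'$ satisfy $q(y,y')>\zeta$. Since $K=e^{O(\sqrt R)}$, Lemma \ref{lem:decay} shows that $\zeta\to0$ as $R\to\infty$.

Call the $2d$ neighbors of $v$ other than $u$ its children. By \eqref{eq:rec} and \eqref{eq:gamma}, for all $i\ge0$ and $K'>0$,
\begin{equation}\label{eq:boost}
m_i(v,w)\ge K'\text{ for at least $d$ children }w\quad\Longrightarrow\quad m_{i+1}(u,v)\ge\gamma K'/4.
\end{equation}
Define
\[
q_j=\max_{y\ne y'}\ \Prob\left(m_{r+1+j}(u,v)<(\gamma/4)^{j+1}K\mid p(u)=y,\ p(v)=y'\right).
\]
Given $p(u)$ and $p(v)$, the position of each child is uniform among the other $N-2$ points. By \eqref{eq:boost} and a union bound over the children,
\[
q_0\le2d\Big(\zeta+\frac{k-1}{N-2}\Big)\le\frac1{2k^2}
\]
for large $R$. Moreover, if the conclusion of \eqref{eq:boost} fails, then at least two children have $m_i(v,w)<K'$. By conditional independence, $q_{j+1}\le k^2q_j^2$. Therefore $k^2q_h\le2^{-2^h}$, which proves the proposition.
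\end{proof}

\section{Locally tree-like graphs}\label{sec:main}

We first show that in a graph of large girth, all the effective masses can be made large simultaneously. Fix an integer
\[
R\ge16\,(4/\gamma)^{2\Delta+1}
\]
that is large enough for Proposition \ref{prop:tree} and satisfies $2^{-2^{\sqrt R}}\le\Delta^{1-5R}$.

Let $\hat G$ be a finite graph of girth at least $8R$ with all degrees between $k$ and $\Delta$. For every ordered pair $(u,v)$ of adjacent vertices, fix a complete $2d$-ary tree $T_{uv}\subseteq\hat G-u$ of depth $R$ rooted at $v$.

\begin{proposition}\label{prop:placement}
There is a proper map $p:V(\hat G)\to P$ such that $m(T_{uv},u)\ge R^2$ for all $(u,v)$.
\end{proposition}
\begin{proof}
A map is proper when any two distinct vertices at distance at most $2$ receive different points. We say that such vertices \emph{conflict}. Each vertex conflicts with at most $\Delta^2<N$ others, so proper maps exist. Choose one uniformly at random, and let $A_{uv}$ be the event that $m(T_{uv},u)<R^2$. This event is determined by the positions of the vertices within distance $R$ of $v$.

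Let $B$ be the ball of radius $3R$ around $v$, which induces a tree. Let $\mu$ be the law of $p|_B$ conditioned on any given positions outside $B$, and let $\nu$ be the uniform law on the proper maps of the tree $\hat G[B]$. We compare them by Dobrushin's coupling argument \cite{Dob}. Given a coupling of $\mu$ and $\nu$, choose a uniformly random vertex of $B$ and resample it in both copies from its conditional laws, coupled optimally. This is a continuous map from the compact convex set of couplings to itself, so it has a fixed point. Let $\pi(w)$ be the probability that the two copies disagree at $w$ under this fixed point. Then $\pi(w)$ equals the expected total variation distance between the two conditional laws at $w$.

Suppose that $w$ is within distance $3R-2$ of $v$. In each copy, the conditional law at $w$ is uniform on the points not used by the vertices that conflict with $w$, all of which lie in $B$. If the copies disagree at $j$ of these vertices, the total variation distance is at most $j/(N-\Delta^2)$. Hence
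\[
\pi(w)\le\frac{\Delta^2}{N-\Delta^2}\max_{w'}\pi(w')\le\Delta^{-6}\max_{w'}\pi(w'),
\]
where $w'$ ranges over the vertices that conflict with $w$. Iterating $R$ times gives $\pi(w)\le\Delta^{-6R}$ for each of the at most $\Delta^{R+1}$ vertices within distance $R$ of $v$. Under $\nu$, the restriction to $T_{uv}+u$ is uniform. By Proposition \ref{prop:tree},
\[
\mu(A_{uv})\le\nu(A_{uv})+\Delta^{1-5R}\le2\Delta^{1-5R}.
\]
An event $A_{u'v'}$ with $v'$ at distance more than $4R$ from $v$ is determined by the positions outside $B$, and there are at most $\Delta^{4R+2}$ other events. Since $8\Delta^{3-R}\le1$, Lemma \ref{lem:LLL} applies.
\end{proof}

Fix such a map $p$. The next step is to show that it pins every subgraph obtained by sparse deletions. If $H$ is a subgraph of $\hat G$, call a vertex of $H$ \emph{deficient} if its degree in $H$ is smaller than its degree in $\hat G$.

\begin{proposition}\label{prop:pinned}
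There is a constant $M$ such that the following holds for every integer $h\ge1$. Let $H\subseteq\hat G$ have minimum degree at least $d+1$ and girth greater than $4Rh+1$. Suppose that every ball of radius $2R$ in $H$ contains at most $2\Delta$ deficient vertices. Then $(H,p)$ is $(M,2^{-h})$-pinned.
\end{proposition}
\begin{proof}
Let $o\in V(H)$. The ball of radius $2Rh$ around $o$ in $H$ is a tree, which we root at $o$. Write $D_i(w)$ for the set of descendants of $w$ at distance between $1$ and $i$ from $w$. Let $v$ have depth at most $2R(h-1)$, and let $T$ be the tree on $\{v\}\cup D_{2R}(v)$.

\begin{claim}\label{clm:flex}
Suppose that $\En_T(x)=0$. Let $0\le j\le2\Delta$, and let $w\in T$ be within distance $2\Delta-j$ of $v$. If $\{w\}\cup D_{R+1+j}(w)$ contains at most $j$ deficient vertices, then
\[
\|x(w)\|^2\le\frac{(4/\gamma)^{j+1}}{R^2}\sum_{z\in D_{R+1+j}(w)}\|x(z)\|^2.
\]
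\end{claim}
\begin{proof}
All the vertices involved lie in $T$, as $R\ge2\Delta+1$. For any $d$ children $w_1,\dots,w_d$ of $w$, the equations $b_{ww_i}(x)=0$ and \eqref{eq:gamma} give
\begin{equation}\label{eq:children}
\gamma\|x(w)\|^2\le\sum_{i=1}^d\ip{x(w_i)}{p(w)-p(w_i)}^2.
\end{equation}
We use induction on $j$. If $j=0$, the absence of deficient vertices means that the trees $T_{ww_i}$ are disjoint subtrees of $T$ with vertices in $D_{R+1}(w)$. By Proposition \ref{prop:placement}, the $i$-th term in \eqref{eq:children} is at most $R^{-2}\sum_{z\in T_{ww_i}}\|x(z)\|^2$, and the claim follows.

Let $j\ge1$. There are $d$ children $w_i$ for which $\{w_i\}\cup D_{R+j}(w_i)$ contains at most $j-1$ deficient vertices. Indeed, if $w$ is deficient then this holds for all its children, of which there are at least $d$. Otherwise $w$ has at least $2d$ children, and it fails for at most one. Now bound the $i$-th term in \eqref{eq:children} by $4\|x(w_i)\|^2$ and apply the induction hypothesis.
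\end{proof}

We use Claim \ref{clm:flex} with $w=v$ and $j=2\Delta$, in which case the coefficient is at most $1/(16R)$. An arbitrary $x$ can be written on $T$ as $x'+x''$, with $\En_T(x')=0$ and $\|x''\|^2\le C\En_T(x)$. Here $C$ is a constant, because there are only finitely many possibilities for $(T,p|_T)$. Applying the claim to $x'$, we obtain
\[
\|x(v)\|^2\le\frac1{4R}\sum_{z\in D_{2R}(v)}\|x(z)\|^2+C'\En_T(x).
\]
Let $X_i$ be the sum of $\|x(v)\|^2$ over the vertices $v$ of depth $i$. The trees $T$ of these vertices are disjoint, so for $i\le2R(h-1)$,
\[
X_i\le\frac12\max_{1\le j\le2R}X_{i+j}+C'\En_H(x).
\]
Iterating $h$ times gives $\|x(o)\|^2=X_0\le2^{-h}\|x\|^2+2C'\En_H(x)$.
\end{proof}

The following lemma allows us to dispose of isolated short cycles.

\begin{lemma}\label{lem:cycles}
Let $\ell\ge1$ and $g=2\ell+2$. Let $G=(V,E)$ have all degrees between $k$ and $\Delta$, and at most one cycle in every ball of radius $2g$. Then there is a $g$-separated set $F\subseteq E$ such that $G_0=(V,E\setminus F)$ has the following properties.
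\begin{enumerate}
\item $G_0$ is a subgraph of a finite graph $\hat G$ of girth greater than $g$, with all degrees between $k$ and $\Delta$, in which each $v\in V$ has the same degree as in $G$.
\item $a(G)\le5a(G_0)+2^{2-\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any two cycles of length at most $g$ are at distance greater than $g$. Let $F$ consist of one edge from each such cycle. Then $F$ is $g$-separated, and $G_0$ has girth greater than $g$ and minimum degree at least $2d\ge4$.

Since free groups are residually finite, there is a finite group $\Lambda$ with elements $(\lambda_f)_{f\in F}$ such that no non-empty reduced word of length at most $g$ in them is the identity. Define $\hat G$ on $V\times\Lambda$ as follows. Place a copy of $G_0$ on each set $V\times\{\lambda\}$. For each $f=uv\in F$, arbitrarily oriented, join $(u,\lambda)$ to $(v,\lambda\lambda_f)$ for all $\lambda$. Then $\hat G$ is a cover of $G$, and we identify $V$ with $V\times\{1\}$.

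A cycle of length at most $g$ in $\hat G$ would project to a closed non-backtracking walk in $G$. There is no such walk of length between $1$ and $g$ in $G_0$. So the edges of $F$ along the projected walk would spell a non-empty reduced word equal to the identity, a contradiction. This proves the first item.

For the second item, let $y\in\Rea^V$ and let $o$ be an endpoint of an edge of $F$. The ball $B_o$ of radius $\ell$ around $o$ in $G_0$ is a tree in which every vertex $v$ of depth less than $\ell$ has at least three children $w$. Averaging the inequality $y(v)^2\le\frac32y(w)^2+3(y(v)-y(w))^2$ over three children, and iterating over the levels, gives
\[
y(o)^2\le\sum_{vw\in E(B_o)}(y(v)-y(w))^2+2^{-\ell}\sum_{v\in B_o}y(v)^2.
\]
Every vertex lies in at most two of the balls $B_o$. Therefore
\[
\sum_{uv\in F}(y(u)-y(v))^2\le2\sum_oy(o)^2\le4y^TL(G_0)y+2^{2-\ell}\|y\|^2.
\]
Thus $L(G)\preceq5L(G_0)+2^{2-\ell}I$, as required.
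\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is in \cite{LNPR,PMGA}. For the lower bound, let $M$ be as in Proposition \ref{prop:pinned}, let $s=4R+2$, and let $c_0$ be the constant that Theorem \ref{thm:criterion} gives for $d,P,\Delta,s,M$. Let $h\ge2$ be the smallest integer with
\[
2^{-h}\le\min\{c_0,1\}\cdot a(G)/10,
\]
and put $\ell=2Rh$ and $g=2\ell+2$. If $C$ is large enough in terms of $d$ and $\Delta$, then $2g\le C\log(2+1/a(G))$. Lemma \ref{lem:cycles} then provides $F$, $G_0$ and $\hat G$. Since $2^{2-\ell}\le a(G)/2$, we have $a(G_0)\ge a(G)/10$. In particular, $G_0$ is connected. Its minimum degree is at least $2d\ge d+2$.

As $g\ge8R$, Proposition \ref{prop:placement} gives a proper map $p$ on $\hat G$, which restricts to a proper map on $G_0$. Let $S$ be an $s$-separated set of edges of $G_0$, and let $H=(G_0)_S$. Since $G_0$ has no triangles, each vertex of $H$ has at most one deleted neighbor in $G_0$. So $H$ has minimum degree at least $2d-1\ge d+1$.

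A deficient vertex of $H$ is either an endpoint of an edge of $F$, or a neighbor of an endpoint of an edge of $S$. By the separation of $F$ and of $S$, the deficient vertices in a ball of radius $2R$ in $H$ come from at most one edge of $F$ and at most one edge of $S$. Their number is therefore at most $2+2(\Delta-1)=2\Delta$.

By Proposition \ref{prop:pinned}, $(H,p)$ is $(M,2^{-h})$-pinned, and $2^{-h}\le c_0\,a(G_0)$. Hence Theorem \ref{thm:criterion} applies to $G_0$. Adding edges does not decrease $a_d$, so
\[
a_d(G)\ge a_d(G_0)\ge c_0\,a(G_0)\ge\frac{c_0}{10}\,a(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:random}]
Let $k\ge2d+1$ now be arbitrary, and take $\Delta=k$. If $a(G)$ is bounded away from zero, then the radius in Theorem \ref{thm:main} is bounded. This gives the second item. For the first, with high probability $a(G_{n,k})\ge k-2\sqrt{k-1}-o(1)$ \cite{Friedman}. Also, for every fixed $r$, with high probability every ball of radius $r$ in $G_{n,k}$ contains at most one cycle. Indeed, the expected number of subgraphs of bounded size with more edges than vertices is $O(1/n)$ (see \cite{Wormald}).
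\end{proof}

\section{Strong spectral expanders}\label{sec:strong}

For Theorem \ref{thm:strong} we replace the analysis of the tree by a standard estimate on random matrices.

\begin{theorem}[{\cite[Theorem 5.39]{Vershynin}}]\label{thm:subgaussian}
Let $X$ be an $m\times d$ matrix whose rows $\xi_i$ are independent sub-gaussian vectors with $\Ex\,\xi_i\xi_i^T=I$. For every $t\ge0$, with probability at least $1-2e^{-c_1t^2}$, all unit vectors $z\in\Rea^d$ satisfy
\[
\big|\,\|Xz\|-\sqrt m\,\big|\le C_1\sqrt d+t.
\]
The constants $c_1,C_1>0$ depend only on a bound on the sub-gaussian norms of the rows.
\end{theorem}

For a set $J$ of neighbors of a vertex $v$, let
\[
Q_v(J)=\sum_{u\in J}(p(u)-p(v))(p(u)-p(v))^T,
\]
and let $Q_v$ be this matrix for the set of all neighbors.

\begin{lemma}\label{lem:spread}
There are absolute constants $\varepsilon\in(0,1/300]$ and $C_0\ge1/\varepsilon$ such that for all $d\ge2$ and $k\ge C_0d$ there is a palette $P$ with the following property. Every $k$-regular graph has a proper map to $P$ for which $Q_v(J)\preceq\frac16Q_v$ for all $v$ and all $J$ with $|J|\le3\varepsilon k$.
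\end{lemma}
\begin{proof}
First give the vertices independent uniform positions $\sigma(v)\in\{\pm1\}^d$. Conditioned on $\sigma(v)$, the vectors
\[
\xi_u=\left(I+\sigma(v)\sigma(v)^T\right)^{-1/2}(\sigma(u)-\sigma(v)),\qquad u\sim v,
\]
are independent and satisfy $\Ex\,\xi_u\xi_u^T=I$. Their sub-gaussian norms are bounded by an absolute constant, since each is a contraction of a uniform sign vector, shifted by a vector of norm at most $1$.

Apply Theorem \ref{thm:subgaussian} with $t=\sqrt k/20$ to the set of all neighbors of $v$, and to each of its subsets of size $\lfloor3\varepsilon k\rfloor$. If $\varepsilon$ is small and then $C_0$ is large, we have $C_1\sqrt d\le\sqrt k/20$, and the total failure probability is at most $e^{-c_2k}$ for an absolute constant $c_2>0$. Outside the failure event,
\[
\sum_{u\sim v}\xi_u\xi_u^T\succeq0.81k\,I\qquad\text{and}\qquad\sum_{u\in J}\xi_u\xi_u^T\preceq0.04k\,I\quad\text{whenever }|J|\le3\varepsilon k.
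\]
The failure event at $v$ is determined by the positions of $N[v]$. By Lemma \ref{lem:LLL} with $D=k^2+1$, for large $C_0$ there is a choice of $\sigma$ for which all the matrices $\frac16Q_v-Q_v(J)$ are positive definite.

Now choose a coloring $\chi$ with $k^2+1$ colors that is injective on closed neighborhoods. Let $P$ consist of distinct points $y_{\sigma,i}$ in general position, one for each $\sigma\in\{\pm1\}^d$ and each color $i$, with $y_{\sigma,i}$ close to $\sigma/(2\sqrt d)$. Put $p(v)=y_{\sigma(v),\chi(v)}$. There are only finitely many local configurations, so positive definiteness persists once the perturbation is small enough in terms of $d$ and $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Take $\varepsilon$, $C_0$, $P$ and $p$ from Lemma \ref{lem:spread}. Put $M=256k/\gamma^2$ and $\rho=1-\gamma/(32k)$. Let $c$ be the constant of Theorem \ref{thm:criterion} for $\Delta=k$ and $s=3$. Choose an integer $r$ with $2\rho^{2r}\le c$, and let $n_0=k^{r+1}/\varepsilon$. Since $a(G)\ge1$, it suffices to show that $(H,p)$ is $(M,2\rho^{2r})$-pinned whenever $H=G_S$ and $S$ is $3$-separated.

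Let $n=|V(G)|$, let $o\in V(H)$, and let $B$ be the ball of radius $r$ around $o$ in $H$, so that $|B|\le\varepsilon n$. At least $a(G)|U|(1-|U|/n)\ge(1-2\varepsilon)k|U|$ edges of $G$ leave each set $U\subseteq B$. So every non-empty $U\subseteq B$ induces a graph of average degree at most $2\varepsilon k$. We can therefore order $B$ so that each vertex has at most $2\varepsilon k$ later neighbors. For $v\in B$, let $J_v$ consist of its later neighbors and its neighbors outside $H$. Then $|J_v|\le2\varepsilon k+2\le3\varepsilon k$.

Let $x$ be supported on $B$. Consider an edge $vw$ of $H$ with $v\in B$, and put $z=p(v)-p(w)$. If $w\notin B$, then $b_{vw}(x)^2=\ip{x(v)}z^2$. If $w\in B$ is later than $v$, then $b_{vw}(x)^2\ge\frac12\ip{x(w)}z^2-\ip{x(v)}z^2$. Summing over the edges,
\begin{equation}\label{eq:dirichlet}
\En_H(x)\ge\sum_{v\in B}x(v)^T\Big(\frac12Q_v-\frac32Q_v(J_v)\Big)x(v)\ge\frac14\sum_{v\in B}x(v)^TQ_v\,x(v)\ge\frac\gamma4\|x\|^2.
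\end{equation}

Let $A$ be the matrix of $\En_H$. By \eqref{eq:basic}, $0\preceq A\preceq8kI$. Put $W=I-A/(8k)$. By \eqref{eq:dirichlet}, the principal submatrix of $W$ on $B$ has norm at most $\rho$. Let $f$ be a unit vector supported on $o$. For $j\le r$ the vector $W^jf$ is supported on $B$, and hence $\|W^jf\|\le\rho^j$. We have
\[
f=W^rf+Af',\qquad\text{where}\quad f'=\frac1{8k}\sum_{j=0}^{r-1}W^jf\quad\text{and}\quad\|f'\|\le\frac4\gamma.
\]
For every $x\in(\Rea^d)^{V(H)}$, the Cauchy--Schwarz inequality now gives
\[
\ip fx^2\le2\rho^{2r}\|x\|^2+2\En_H(f')\,\En_H(x)\le2\rho^{2r}\|x\|^2+M\En_H(x).
\]
Maximizing over $f$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Expansion and minimum degree $2d+1$ do not suffice for Theorem \ref{thm:main} without some local assumption. Following Lov\'asz and Yemini \cite{LY}, take an $m$-vertex $k$-regular expander with $k=2d+1$ and replace each vertex by a copy of $K_k$, attaching one original edge to each new vertex. The result is a $k$-regular expander. Its rigidity matrix has rank at most $m\big(dk-\binom{d+1}2+k/2\big)$. Since $k<d(d+1)$, it is not $d$-rigid for large $m$.

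The radius in Theorem \ref{thm:main} also has the right order. Take two copies of a connected $k$-regular graph on $n$ vertices with girth $\Omega(\log n)$ \cite{ErdosSachs}. Delete an edge lying on a cycle from each copy, and join the four endpoints by two edges between the copies. The resulting $k$-regular graph $G$ is connected, so $a(G)=\Omega(n^{-2})$ \cite{Fiedler}, and its girth is $\Omega(\log(2+1/a(G)))$. However, two edges cannot block the $\binom{d+1}2\ge3$ dimensions of relative motion of the copies, so $a_d(G)=0$.

Our argument does not reach degree $2d$, where Lemma \ref{lem:fractional} fails and there are no spare edges to pay for the deletions in Theorem \ref{thm:criterion}.

\begin{problem}
Let $d\ge2$. Is $a_d(G_{n,2d})$ bounded away from zero with high probability?
\end{problem}

The constants that our proofs give are very small. It would be interesting to have a higher-dimensional analogue of Friedman's theorem.

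\begin{problem}
Let $k\ge2d+1$. Does $a_d(G_{n,k})$ converge in probability, and if so, to what limit?
\end{problem}

Finally, Vill\'anyi \cite{Villanyi} proved that every $d(d+1)$-connected graph is $d$-rigid. Theorem \ref{thm:criterion} makes no assumption on cycles, and it may be a route to the following spectral version of his theorem.

\begin{conjecture}
For every $d$ there is $K$ such that every family of $K$-connected expanders of bounded degree is a family of $d$-rigidity expanders.
\end{conjecture}

\begin{thebibliography}{99}
\small

\bibitem{AM} M.~Aizenman and S.~Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. \emph{Comm. Math. Phys.} 157, 1993.

\bibitem{AW} N.~Alon and N.~Wormald. High degree graphs contain large-star factors. In \emph{Fete of Combinatorics and Computer Science}, Springer, 2010.

\bibitem{AR} L.~Asimow and B.~Roth. The rigidity of graphs. \emph{Trans. Amer. Math. Soc.} 245, 1978.

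\bibitem{BLS} C.~Bordenave, M.~Lelarge and J.~Salez. The rank of diluted random graphs. \emph{Ann. Probab.} 39, 2011.

\bibitem{Bownik} M.~Bownik. Selector form of Weaver's conjecture, Feichtinger's conjecture, and frame sparsification. arXiv:2405.18235.

\bibitem{Dob} R.~L. Dobrushin. Prescribing a system of random variables by conditional distributions. \emph{Theory Probab. Appl.} 15, 1970.

\bibitem{ErdosSachs} P.~Erd\H os and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12, 1963.

\bibitem{ES} P.~Erd\H os and J.~Spencer. Lopsided Lov\'asz Local Lemma and Latin transversals. \emph{Discrete Appl. Math.} 30, 1991.

\bibitem{Fiedler} M.~Fiedler. Algebraic connectivity of graphs. \emph{Czechoslovak Math. J.} 23, 1973.

\bibitem{Friedman} J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195, 2008.

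\bibitem{JSS} B.~Jackson, B.~Servatius and H.~Servatius. The 2-dimensional rigidity of certain families of graphs. \emph{J. Graph Theory} 54, 2007.

\bibitem{JT} T.~Jord\'an and S.~Tanigawa. Rigidity of random subgraphs and eigenvalues of stiffness matrices. \emph{SIAM J. Discrete Math.} 36, 2022.

\bibitem{KLM1} M.~Krivelevich, A.~Lew and P.~Michaeli. Rigid partitions: from high connectivity to random graphs. arXiv:2311.14451.

\bibitem{KLM2} M.~Krivelevich, A.~Lew and P.~Michaeli. Combinatorial sufficient conditions for graph rigidity and applications to random graphs. arXiv:2602.23713.

\bibitem{KLM3} M.~Krivelevich, A.~Lew and P.~Michaeli. Rigidity of expanders and pseudorandom graphs. arXiv:2608.21058.

\bibitem{LNPR} A.~Lew, E.~Nevo, Y.~Peled and O.~E. Raz. Rigidity expander graphs. \emph{Combinatorica} 45, 2025. arXiv:2304.01306.

\bibitem{LY} L.~Lov\'asz and Y.~Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3, 1982.

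\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak. Ramanujan graphs. \emph{Combinatorica} 8, 1988.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava. Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 2015.

\bibitem{NOU} S.~Nitzan, A.~Olevskii and A.~Ulanovskii. Exponential frames for unbounded sets. arXiv:1410.5693.

\bibitem{Peled} Y.~Peled. On the $d$-rigidity phase transition in random graphs. arXiv:2605.25711.

\bibitem{PMGA} J.~F. Presenza, I.~Mas, J.~I. Giribet and J.~I. Alvarez-Hamelin. A new upper bound for the $d$-dimensional algebraic connectivity of arbitrary graphs. arXiv:2209.14893.

\bibitem{TW} T.-S. Tay and W.~Whiteley. Generating isostatic frameworks. \emph{Structural Topology} 11, 1985.

\bibitem{Vershynin} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012.

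\bibitem{Villanyi} S.~Vill\'anyi. Every $d(d+1)$-connected graph is globally rigid in $\Rea^d$. \emph{J. Combin. Theory Ser. B}, 2025.

\bibitem{Wormald} N.~C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
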